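\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sus}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathbf o}
\newcommand{\Ind}[1]{\mathbf 1\{#1\}}
\renewcommand{\Pr}{\mathrm P}

\begin{document}

\title{On the susceptibility of the frog model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model on a finite graph, with Poisson($\la$) sleeping particles at each vertex and one extra active particle at an origin. Its susceptibility $\Sus$ is the least particle lifespan for which every vertex is eventually visited. Benjamini, Fontes, Hermon and Machado found the asymptotics of $\Sus$ on the torus $\T_d(n)$, $d\ge2$, for a wide range of densities $\la=\la_n$. We give a short proof of their theorem in its full range. The upper bound follows from one exponential inequality for the final infected set, valid on every regular graph, and needs no renormalization, exploration process or sprinkling. The same inequality also yields their bound for expanders.
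\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{frog model} is a system of random walks which describes the spread of an infection. Let $G=(V,E)$ be a finite connected graph with a distinguished vertex $\oo$. The vertices carry independent Poisson($\la$) numbers of particles, and one further particle is \emph{planted} at $\oo$. The particles at $\oo$ start awake and all others start asleep. A particle that is awake makes $t$ steps of simple random walk (SRW), wakes the particles at every vertex it visits, and then dies. The \emph{susceptibility} $\Sus(G)$ is the least lifespan $t$ for which every vertex is visited.

Waking all the particles at the outset can only help, so $\Sus(G)$ is at least the time needed by about $\la|V|$ independent walks to cover $G$. The main theorem of Benjamini, Fontes, Hermon and Machado \cite[Theorem 2]{BFHM} shows that on tori of dimension $d\ge 2$ this obstruction gives the right answer. The hard part is the upper bound. Their proof splits the particles into several independent families, grows the infection inside boxes, passes it from box to box, and then raises its density in two further rounds.

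We do not follow the growth of the infection at all, and look only at the final infected set $\RR$. No particle started in $\RR$ leaves $\RR$. It is therefore unlikely that a walk started in $\RR$ has a good chance of leaving it, and Proposition \ref{p:key} expresses this with no union bound over the possible values of $\RR$. On a torus it follows that $\RR$ is almost empty or almost full in each box of side about $\sqrt t$. Sliding the box shows that the same alternative holds in all boxes. Two more uses of the proposition show that $\RR$ is not almost empty everywhere, and that if it is almost full everywhere then $\RR=V$.

\subsection{Organization of the paper}

The results are stated in \S\ref{s:results}. In \S\ref{s:pro} we discuss earlier work and fix notation. The inequality for $\RR$ and the random walk estimates are proved in \S\ref{s:aux}. Theorem \ref{thm:tori} is proved in \S\ref{s:lower}--\ref{s:upper} and Theorem \ref{thm:exp} in \S\ref{s:exp}.

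\section{Main results}
\label{s:results}

\subsection{Tori}

Let $\T_d(n)$ be the nearest-neighbor graph on $(\Z/n\Z)^d$. For $d\ge3$ let $\rho(d)$ be the probability that SRW on $\Z^d$ never returns to its starting point. Put
\[
t_*:=\begin{cases}
\dfrac{2}{\pi}\,\dfrac{\log n}{\la}\,\log\Big(\dfrac{\log n}{\la}\Big) & \text{if } d=2,\\[3mm]
\dfrac{d\log n}{\la\,\rho(d)} & \text{if } d\ge3 .
\end{cases}
\]

\begin{maintheorem}
\label{thm:tori}
Fix $d\ge2$, write $\Sus=\Sus(\T_d(n))$, and let $\la=\la_n$ satisfy
\begin{equation}
\label{e:range}
\log n\ll \la n^d\ll n^d\log n .
\end{equation}
\begin{itemize}
\item[(i)] Suppose that $d\ge3$, or that $d=2$ and $\la\ge n^{-o(1)}$. Then $\E_\la[\Sus]=(1+o(1))t_*$, and $\Sus/\E_\la[\Sus]\to1$ in probability.
\item[(ii)] Suppose that $d=2$. Then for every $\eps>0$,
\[
\lim_{n\to\infty}\PP_\la\big[\tfrac14-\eps\le \Sus/t_*< 1+\eps\big]=1 .
\]
\end{itemize}
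\end{maintheorem}

This is all of \cite[Theorem 2]{BFHM}, with the constant $\frac1{16}$ there improved to $\frac14-\eps$.

\subsection{Expanders}

The spectral gap of $G$ is the second smallest eigenvalue of $I-P$, where $P$ is the transition matrix of SRW. The next statement contains \cite[Theorem 3]{BFHM}. It is a by-product of the method and is not used for Theorem \ref{thm:tori}.

\begin{maintheorem}
\label{thm:exp}
There are absolute constants $c,C>0$ with the following property. If $G$ is a regular graph on $N$ vertices with spectral gap at least $\gamma\in(0,2]$, and $0<\la\le\log N$, then for every choice of $\oo$,
\[
\PP_\la\big[\Sus(G)>C\la^{-1}\gamma^{-1}\log N\big]\le C\exp\Big(-c\sqrt{\min\{\la N,\log N\}}\Big).
\]
\end{maintheorem}

We do not revisit the cycle, which has a separate direct treatment in \cite[\S4]{BFHM}, or the results of that paper on giant components.

\section{Propaedeutics}
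\label{s:pro}

\subsection{Earlier work}

The closest work is \cite{BFHM}. As there, the value of $t_*$ enters the upper bound through a final union bound over the vertices, and the lower bound comes from covering a well-separated set. Our lower bound uses the generating function form of Matthews' method \cite{Matthews}. In \cite{BFHM} the method is applied to expectations, and concentration is then obtained separately. The generating function gives the probability estimate at once.

The susceptibility of trees was found by Hermon \cite{Hermon}. Angel, Hermon and Shi \cite{AHS} proved an analog of Theorem \ref{thm:tori} for heavy-tailed walks at fixed density. Survival with finite lifespan on infinite transitive graphs is studied in \cite{ARHS,MK}. In \cite{MK}, as here, the particles enter through their probabilities of hitting a target set.

The random set in the proof of Proposition \ref{p:key} is a \emph{ghost field}, a device from percolation theory \cite{AB}. Conditioning a cluster to avoid a ghost field is the basis of Vanneuville's proof of sharpness \cite{Vanneuville}. Lemma \ref{l:avoid} is in the spirit of the Wald-type identities for the final size of an epidemic \cite{Ball}. To our knowledge Proposition \ref{p:key} and its use here are new.

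We use two published results without proof. One is the local central limit theorem (Fact \ref{f:lclt}). The other is that, from any starting point, the expected cover time of a connected graph by one SRW is at most $2|E||V|$ \cite{AKLLR}.

\subsection{Notation}

All graphs are finite, connected and regular, so $P$ is symmetric. We write $N=|V|$. Under $\Pr_x$ the sequence $(X_i)_{i\ge0}$ is a SRW from $x$, its range is $R_t:=\{X_0,\dots,X_t\}$, and $T_U:=\inf\{i\ge0:X_i\in U\}$. Set
\[
K_t:=\frac1{t+1}\sum_{i=0}^tP^i,\qquad \nu_t:=\max_{v}\sum_{i=0}^tP^i(v,v),\qquad g_t:=\frac{t+1}{\nu_t}\ge1 .
\]
The kernel $K_t$ is symmetric and stochastic. A set in an argument of a kernel denotes summation over that set. We write $a_n\ll b_n$ for $a_n/b_n\to0$ and $a_n\sim b_n$ for $a_n/b_n\to1$. The constants $c,C>0$ may change from line to line, and for tori they may depend on $d$.

\subsection{A formal construction of the model}

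Each particle is given an independent infinite SRW in advance, and $\PP_\la$ is the resulting law. Let $W_t$ be the range of the first $t$ steps of the planted particle. For $A\subseteq V$, let $\RR_t^A$ be the smallest set which contains $A$ and contains the range of the first $t$ steps of every non-planted particle that starts in it. This set increases with $A$ and $t$, and for fixed $A$ it is independent of the planted particle. The set visited by the model with lifespan $t$ is $\RR_t^{W_t}$. Hence $\Sus\le t$ if and only if $\RR_t^{W_t}=V$.

\section{Auxiliary results}
\label{s:aux}

\subsection{Hitting time and range estimates}

Decomposing the visits to $y$ according to the time of the first one gives
\begin{equation}
\label{e:hitlow}
\Pr_x[T_y\le t]\ge \frac1{\nu_t}\sum_{i=0}^tP^i(x,y)=g_tK_t(x,y),
\end{equation}
and, when $G$ is vertex-transitive,
\begin{equation}
\label{e:hitup}
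\Pr_x[T_y\le t]\le \frac1{\nu_s}\sum_{i=0}^{t+s}P^i(x,y)\qquad\text{for all }s\ge0 .
\end{equation}

\begin{lem}
\label{l:range}
For all $x\in V$, $m>0$ and integers $t\ge0$, $j\ge1$, we have $\Pr_x[|R_{jt}|\le m]\le(2m/g_t)^j$.
\end{lem}

\begin{proof}
Let $Y$ count the pairs $(i,k)\in\{0,\dots,t\}^2$ with $X_i=X_k$. Its mean is at most $2(t+1)\nu_t$, and $Y\ge(t+1)^2/|R_t|$ by Cauchy--Schwarz. Markov's inequality gives the case $j=1$. For larger $j$ use the Markov property at multiples of $t$.
\end{proof}

\subsection{An inequality for the infected set}

In this subsection we fix $t$ and $A\subseteq V$, and abbreviate $\RR=\RR_t^A$, $K=K_t$ and $g=g_t$.

\begin{lem}
\label{l:avoid}
For every $U\subseteq V$,
\begin{equation}
\label{e:avoid}
\E_\la\Big[\Ind{\RR\cap U=\emptyset}\exp\Big(\la\sum_{x\in\RR}\Pr_x[T_U\le t]\Big)\Big]\le1 .
\end{equation}
\end{lem}

\begin{proof}
Mark the non-planted particles whose walks meet $U$ by time $t$. Define $\RR'$ in the same way as $\RR$, but using only the unmarked particles. Let $F$ be the event that no marked particle starts in $\RR'$. The marked and unmarked particles form independent Poisson processes, so
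\[
\PP_\la[F\mid\RR']=\exp\Big(-\la\sum_{x\in\RR'}\Pr_x[T_U\le t]\Big).
\]
If $\RR\cap U=\emptyset$, then no marked particle starts in $\RR$, and so $\RR=\RR'$ and $F$ occurs. The left side of \eqref{e:avoid} is therefore at most $\E_\la\big[\mathbf 1_F/\PP_\la[F\mid\RR']\big]=1$.
\end{proof}

\begin{prop}
\label{p:key}
Let $\kappa,m>0$.
\begin{itemize}
\item[(i)] For every $v\in V$,
\[
\PP_\la\big[v\notin\RR,\ K(v,\RR)\ge\kappa\big]\le e^{-\kappa\la g}.
\]
\item[(ii)] If $\kappa\la g\ge6$, then for every $Q\subseteq V$,
\[
\PP_\la\big[|Q\cap\RR|\ge m,\ K(\RR,Q\setminus\RR)\ge\kappa|Q\cap\RR|\big]\le e^{-\kappa\la m/6}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{l:avoid} with $U=\{v\}$, together with \eqref{e:hitlow} and the symmetry of $K$.

For (ii) we take $U$ at random. Let $p:=1/(g+1)$. For $D\subseteq V$, let $U_D$ contain each point of $D$ with probability $p$, independently of everything else. We first show that, averaging over both the walk and $U_D$,
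\begin{equation}
\label{e:ghost}
\Pr_x[T_{U_D}\le t]\ge\tfrac13K(x,D).
\end{equation}
Let $Z$ count the times $i\in\{0,\dots,t\}$ with $X_i\in U_D$. Its mean is $p(t+1)K(x,D)$. Condition on $T_{U_D}=j\le t$ and on $X_0,\dots,X_j$. Each vertex other than $X_j$ then lies in $U_D$ with probability at most $p$, and the rest of the walk is a SRW independent of $U_D$. So the mean of $Z$ given $Z>0$ is at most $\nu_t+p(t+1)$, and
\[
\Pr_x[Z>0]\ge\frac{p(t+1)K(x,D)}{\nu_t+p(t+1)}=\frac{pg}{1+pg}K(x,D).
\]
Since $pg\ge\frac12$, this proves \eqref{e:ghost}.

Now average \eqref{e:avoid} over $U=U_Q$, and condition on $\RR$. The set $U_Q$ misses $\RR$ with probability $(1-p)^{|Q\cap\RR|}\ge e^{-|Q\cap\RR|/g}$. Given that it does, it has the law of $U_{Q\setminus\RR}$. Jensen's inequality for this conditional law and \eqref{e:ghost} yield
\begin{equation}
\label{e:main}
\E_\la\Big[\exp\Big(\frac\la3K(\RR,Q\setminus\RR)-\frac{|Q\cap\RR|}{g}\Big)\Big]\le1 .
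\end{equation}
On the event in (ii) the exponent is at least $(\frac{\kappa\la}3-\frac1g)|Q\cap\RR|\ge\kappa\la m/6$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Heat kernel estimates on tori}

Let $q_i(z)$ be the probability that SRW on $\Z^d$ moves by $z$ in $i$ steps. It vanishes unless $i\ge\|z\|_1$ and $i\equiv\|z\|_1 \pmod 2$.

\begin{fact}[{\cite[Theorem 1.2.1]{Lawler}}]
\label{f:lclt}
Uniformly in $i\ge1$ and $z\in\Z^d$ with $i\equiv\|z\|_1 \pmod 2$,
\[
q_i(z)=2\Big(\frac d{2\pi i}\Big)^{d/2}e^{-d\|z\|_2^2/(2i)}+O(i^{-d/2-1}).
\]
\end{fact}

We also need the usual Gaussian bound
\begin{equation}
\label{e:gauss}
q_i(z)\le Ci^{-d/2}e^{-c\|z\|_2^2/i}\qquad(i\ge1).
\end{equation}
To see it, note that one of the two halves of the walk must move by at least $\|z\|_2/2$. Apply Hoeffding's inequality to that half and Fact \ref{f:lclt} to the other.

On $\T_d(n)$, the probability $P^i(x,y)$ is the sum of $q_i$ over the lifts of $y-x$ to $\Z^d$. Let $z$ be a lift with $\|z\|_\infty\le n/2$. Then $\|z+nk\|_2\ge n\|k\|_2/2$ for $k\in\Z^d$. Also $\sum_{k\neq0}e^{-b\|k\|_2^2}\le Cb^{-d/2}$ for all $b>0$. Hence \eqref{e:gauss} gives
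\begin{equation}
\label{e:wrap}
q_i(z)\le P^i(x,y)\le q_i(z)+C/N .
\end{equation}

From now until \S\ref{s:exp} we assume \eqref{e:range}. Fix $a>0$ and let $t=\lceil at_*\rceil$. We claim that $t\to\infty$ and
\begin{equation}
\label{e:nu}
\nu_t\sim\begin{cases}\frac1\pi\log t& \text{if } d=2,\\ 1/\rho(d)&\text{if } d\ge3,\end{cases}
\qquad\quad t/N\ll\nu_t,\qquad\quad \la g_t\sim a\log N .
\end{equation}
Indeed, \eqref{e:range} says that $1\ll\la^{-1}\log n\ll N$. So $1\ll t\ll N$ for $d\ge3$. For $d=2$ we get $\log t\sim\log(\la^{-1}\log n)\to\infty$ and $t/N\ll\log t$. By \eqref{e:wrap}, $\nu_t=\sum_{i\le t}q_i(0)+O(t/N)$. The sum tends to $1/\rho(d)$ for $d\ge3$, and by Fact \ref{f:lclt} it is $\frac1\pi\log t+O(1)$ for $d=2$. This gives the first two claims, and the third follows from the definition of $t_*$.

Let $r:=\min\{\lfloor\sqrt t\rfloor,n\}$. A \emph{box} is any translate of $\{0,\dots,r-1\}^d$ in $\T_d(n)$. The \emph{density} of a set $D$ in a box $Q$ is $|D\cap Q|/r^d$. We have
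\begin{equation}
\label{e:volume}
\la r^d\gg\log N .
\end{equation}
If $r=n$, this is part of \eqref{e:range}. Otherwise $r^d\ge ct^{d/2}\gg g_t$, and it follows from \eqref{e:nu}.

\begin{lem}
\label{l:box}
Let $\eta\in(0,1)$. There are $c_0=c_0(d)>0$ and $\delta=\delta(d,\eta)\in(0,\frac14]$ such that the following hold for large $n$.
\begin{itemize}
\item[(i)] If $x$ and $y$ lie in a common box, then $K_t(x,y)\ge c_0r^{-d}$.
\item[(ii)] If $D$ has density at most $\delta$ in every box, then $K_t(v,D)\le\eta$ for all $v$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The difference $y-x$ has at least $(\sqrt t/(2r))^d$ lifts $z$ with $\|z\|_\infty\le\sqrt t$. (There is at least one if $r=\lfloor\sqrt t\rfloor$, and there are at least $\lfloor\sqrt t/n\rfloor^d$ if $r=n$.) For each of them Fact \ref{f:lclt} gives $q_i(z)\ge ct^{-d/2}$ for all $i\in[t/2,t]$ of the right parity. Sum over these $i$ and $z$.

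(ii) Tile $\Z^d$ by the cubes $rk+\{0,\dots,r-1\}^d$, $k\in\Z^d$. Each of them contains at most $\delta r^d$ lifts of points of $D-v$. Bounding $q_i$ on each cube by \eqref{e:gauss}, we get
\[
P^i(v,D)\le C\delta r^di^{-d/2}\Big(2\sum_{j\ge0}e^{-cj^2r^2/i}\Big)^d\le C\delta\Big(1+\frac r{\sqrt i}\Big)^d .
\]
Since $r^2\le t$, we can choose $\delta$ so that this is at most $\eta/3$ for all $i\ge\eta t/2$. The times $i<\eta t/2$ contribute at most $2\eta/3$ to $K_t(v,D)$ when $t$ is large.
\end{proof}

\section{Tori - Proof of the lower bounds}
\label{s:lower}

\subsection{Matthews' method}

\begin{lem}
\label{l:matthews}
Let $G$ be vertex-transitive and let $A\subseteq V$ have at least two points. Put $h:=\sum_x\Pr_x[T_v\le t]$, which does not depend on $v$, and let $\alpha$ be the maximum of $\Pr_x[T_y\le t]$ over distinct $x,y\in A$. Then for all $\theta\in(0,1]$,
\[
\PP_\la[\Sus\le t]\le2\exp\Big(\theta\Big[\la h-\frac{1-\alpha}{1+\theta}\log|A|\Big]\Big).
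\]
\end{lem}

\begin{proof}
Run independent walks of length $t$ from uniform starting points, one after another. Each visits a given vertex with probability $p:=h/N$. For $B\subseteq A$, let $L_B$ be the number of walks needed to cover $B$, with $L_\emptyset=0$. Put
\[
\zeta:=\frac1{1+\theta p},\qquad \varphi:=\alpha+\frac{1-\alpha}{1+\theta},\qquad \beta:=\frac1\varphi-1=\frac{(1-\alpha)\theta}{1+\alpha\theta}\in[0,1].
\]
The variable $L_{\{x\}}$ is geometric with parameter $p$, so $\E[\zeta^{L_{\{x\}}}]=1/(1+\theta)\le\varphi$.

For $x\in B$, let $F_x$ be the event that $x$ is the last point of $B$ to be visited. We claim that
\begin{equation}
\label{e:step}
\E[\zeta^{L_B};F_x]\le\varphi\,\E[\zeta^{L_{B\setminus\{x\}}};F_x].
\end{equation}
We have just checked this for $B=\{x\}$. Otherwise, stop at the step which completes the covering of $B\setminus\{x\}$. Both $F_x$ and $L_{B\setminus\{x\}}$ are then determined. On $F_x$, the current walk goes on to visit $x$ with probability at most $\alpha$. If it does not, the number of further walks needed is distributed as $L_{\{x\}}$. This proves \eqref{e:step}.

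Off $F_x$ we have $L_B=L_{B\setminus\{x\}}$. Exactly one of the events $F_x$ occurs, so with $k=|B|$,
\[
\sum_{x\in B}\E[\zeta^{L_{B\setminus\{x\}}}]\ge\Big(k-1+\frac1\varphi\Big)\E[\zeta^{L_B}]=k\Big(1+\frac\beta k\Big)\E[\zeta^{L_B}].
\]
Since $1+\beta/k\ge(1+1/k)^\beta$, induction on $k$ gives $\E[\zeta^{L_B}]\le(|B|+1)^{-\beta}$.

By transitivity we may choose $\oo$ uniformly at random. The particles of the frog model are then $1+M$ walks as above, where $M$ is an independent Poisson($\la N$) variable. If $\Sus\le t$, these walks cover $A$. Hence
\[
\PP_\la[\Sus\le t]\le\PP[L_A\le1+M]\le\E[\zeta^{L_A}]\,\E[\zeta^{-1-M}]\le|A|^{-\beta}(1+\theta p)e^{\theta\la h}.
\]
Finally, $\theta p\le1$ and $\beta\ge(1-\alpha)\theta/(1+\theta)$.
\end{proof}

\subsection{The lower bounds of Theorem \ref{thm:tori}}

Let $b=1$ under the hypothesis of part (i), and let $b=\frac14$ otherwise. Fix $a\in(0,b)$ and let $t=\lceil at_*\rceil$. We show that $\PP_\la[\Sus\le t]\to0$.

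Take $A=\{0,\ell,2\ell,\dots,(\lfloor n/\ell\rfloor-1)\ell\}^d$, where $\ell=\lfloor\log n\rfloor$ for $d\ge3$ and $\ell=\lfloor\sqrt{\min\{t,n\}}\rfloor$ for $d=2$. By \eqref{e:hitup} with $s=t$, \eqref{e:wrap} and \eqref{e:nu},
\[
\alpha\le\frac1{\nu_t}\,\sup_{\|z\|_\infty\ge\ell}\ \sum_{i\le2t}q_i(z)+o(1).
\]
If $d\ge3$, the sum is at most $C\sum_{i\ge\ell}i^{-d/2}=o(1)$. So $\alpha=o(1)$, while $\log|A|\sim\log N$.

If $d=2$, then $q_i(z)\le C/\ell^2$ for all $i$ by \eqref{e:gauss}, so the times $i\le\ell^2$ contribute $O(1)$. By Fact \ref{f:lclt} and parity, the other times contribute at most $\frac1\pi\log(t/\ell^2)+O(1)$. Therefore
\[
1-\alpha\ge\frac{\log\min\{t,n\}}{\log t}-o(1),\qquad \log|A|=\log N-\log\min\{t,n\}+O(1).
\]
When $\la\ge n^{-o(1)}$ we have $t=n^{o(1)}$, and these bounds are $1-o(1)$ and $(1-o(1))\log N$. In general $t\le n^2\log n$ for large $n$, and they are at least $\frac12-o(1)$ and $(\frac12-o(1))\log N$.

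In every case $(1-\alpha)\log|A|\ge(b-o(1))\log N$. Fix $\theta\in(0,1]$ with $a+\theta<b/(1+\theta)$, and let $s=\lceil\theta t_*\rceil$. Summing \eqref{e:hitup} over $x$ and applying \eqref{e:nu} to $s$, we obtain
\[
\la h\le\frac{\la(t+s+1)}{\nu_s}=\frac{t+s+1}{s+1}\,\la g_s\sim(a+\theta)\log N .
\]
Lemma \ref{l:matthews} now gives $\PP_\la[\Sus\le t]\to0$. \qed

\section{Tori - Proof of the upper bounds}
\label{s:upper}

\subsection{Infection started from a set}

\begin{prop}
\label{p:upper}
Fix $a>1$ and let $t=\lceil at_*\rceil$. For all large $n$ and all nonempty $A\subseteq\T_d(n)$,
\[
\PP_\la[\RR_t^A\ne V]\le e^{-\la|A|/12}+N^{-(a-1)/2}.
\]
\end{prop}

\begin{proof}
Write $\RR=\RR_t^A$, $K=K_t$ and $g=g_t$. Since $\la g\to\infty$, Proposition \ref{p:key}(ii) applies for any fixed $\kappa$ once $n$ is large. Fix $\eta\in(0,\frac12]$ with $(1-\eta)a>(a+1)/2$, and take $c_0,\delta$ from Lemma \ref{l:box}.

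Shifting a box by one lattice step changes the density of $\RR$ in it by at most $1/r$, which is less than $1-2\delta$ for large $n$. So one of the following three cases occurs.

\smallskip
\emph{Case 1: in some box $Q$ the density of $\RR$ lies in $[\delta,1-\delta]$.} Then $|Q\cap\RR|\ge\delta r^d$, and Lemma \ref{l:box}(i) gives $K(\RR,Q\setminus\RR)\ge c_0\delta|Q\cap\RR|$. By Proposition \ref{p:key}(ii) and a union bound over the boxes, this case has probability at most
\[
N\exp(-c_0\delta^2\la r^d/6).
\]
By \eqref{e:volume} this decays faster than any power of $N$.

\smallskip
\emph{Case 2: in every box the density of $\RR$ is below $\delta$.} By Lemma \ref{l:box}(ii), $K(x,\RR)\le\frac12$ for all $x$, and so $K(\RR,V\setminus\RR)\ge\frac12|\RR|$. Apply Proposition \ref{p:key}(ii) with $Q=V$, $\kappa=\frac12$ and $m=|A|$. This case has probability at most $e^{-\la|A|/12}$.

\smallskip
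\emph{Case 3: in every box the density of $\RR$ is above $1-\delta$.} By Lemma \ref{l:box}(ii) for $D=V\setminus\RR$, we have $K(v,\RR)\ge1-\eta$ for all $v$. By Proposition \ref{p:key}(i) and \eqref{e:nu}, the probability that this case occurs and $\RR\ne V$ is at most
\[
Ne^{-(1-\eta)\la g}=N^{1-(1-\eta)a+o(1)}\ll N^{-(a-1)/2}.
\]
Adding the three bounds proves the proposition.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:tori}}

Fix $a>1$, and let $t=\lceil at_*\rceil$ and $m=\sqrt{g_t/\la}$. Condition on the planted particle and apply Proposition \ref{p:upper} with $A=W_t$. By Lemma \ref{l:range},
\begin{align*}
\PP_\la[\Sus>t]&\le\PP_\la[|W_t|\le m]+e^{-\la m/12}+o(1)\\
&\le\frac2{\sqrt{\la g_t}}+e^{-\sqrt{\la g_t}/12}+o(1)\longrightarrow0 .
\end{align*}
Together with \S\ref{s:lower}, this proves part (ii), and shows that $\Sus/t_*\to1$ in probability in the setting of part (i).

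It remains to prove that $\Sus/t_*$ is uniformly integrable. Take $t=\lceil200t_*\rceil$. Let $\tau$ be the first time $s$ with $|W_s|>g_t/4$, and let $\tau_{\rm cov}$ be the first time $s$ with $W_s=V$. Let $F$ be the event that $\RR_t^{W_\tau}\neq V$. Then
\[
\Sus\le\max\{t,\tau\}+\tau_{\rm cov}\mathbf 1_F .
\]
Lemma \ref{l:range} gives $\PP_\la[\tau>jt]\le2^{-j}$ for all $j\ge1$, so $\max\{t,\tau\}/t_*$ is uniformly integrable. By Proposition \ref{p:upper} and \eqref{e:nu}, for large $n$ the conditional probability of $F$ given the planted walk is at most $e^{-\la g_t/48}+N^{-99}\le N^{-3}$. Hence
\[
\E_\la[\tau_{\rm cov}\mathbf 1_F]\le N^{-3}\,\E_\la[\tau_{\rm cov}]\le N^{-3}\cdot2dN^2\longrightarrow0 .
\]
So $\Sus/t_*$ is uniformly integrable. In the setting of part (i) it therefore tends to $1$ in $L^1$, which gives both assertions of that part. \qed

\section{Expanders - Proof of Theorem \ref{thm:exp}}
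\label{s:exp}

Let $t=\lfloor1000\la^{-1}\gamma^{-1}\log N\rfloor$ and $w=\min\{\la N,\log N\}$. By enlarging $C$ we may assume that $w\ge100$.

On the functions orthogonal to the constants, the eigenvalues of $K_s$ have the form $\frac{1-\xi^{s+1}}{(s+1)(1-\xi)}$ with $\xi\in[-1,1-\gamma]$. They lie in $[0,\frac2{\gamma(s+1)}]$. Consequently, for all $s\ge0$ and $x,y\in V$,
\begin{equation}
\label{e:spec}
\Big|K_s(x,y)-\frac1N\Big|\le\frac2{\gamma(s+1)},\qquad\frac1{g_s}\le\frac1N+\frac2{\gamma(s+1)}.
\end{equation}
Since $\gamma(t+1)\ge1000$, we also get, for all $B\subseteq V$,
\begin{equation}
\label{e:cut}
K_t(B,B^c)=\langle\mathbf 1_B,(I-K_t)\mathbf 1_B\rangle\ge\frac{|B||B^c|}{2N}\ge\frac14\min\{|B|,|B^c|\}.
\end{equation}

Color the non-planted particles red or blue by fair coins, so that each color has density $\mu=\la/2$. Let $\RR$ be the set $\RR_t^{W_t}$ built from the red particles only. We apply Proposition \ref{p:key} at density $\mu$, conditionally on $W_t$. By \eqref{e:spec},
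\begin{equation}
\label{e:mug}
\frac1{\mu g_t}\le\frac2{\la N}+\frac1{250\log N}\le\frac1{24}.
\end{equation}

\emph{Infecting half of the graph.} Let $m=\sqrt w/\la$, $j=\lfloor\sqrt w\rfloor$ and $s=\lfloor t/j\rfloor$. Then $\gamma(s+1)\ge\gamma(t+1)/j\ge1000m$ and $m/N\le\frac1{10}$, so $2m/g_s\le\frac12$ by \eqref{e:spec}. Lemma \ref{l:range} gives $\PP_\la[|W_t|\le m]\le2^{-j}$. By \eqref{e:cut} and Proposition \ref{p:key}(ii) with $Q=V$ and $\kappa=\frac14$,
\[
\PP_\la[|\RR|\le N/2]\le2^{-j}+e^{-\sqrt w/48}.
\]

\emph{Infecting the rest when $\la N\ge32\log N$.} Here $\mu g_t\ge8\log N$ by \eqref{e:mug}. If $N/2<|\RR|<N$, then \eqref{e:cut} shows that some $v\notin\RR$ has $K_t(v,\RR)\ge\frac14$. By Proposition \ref{p:key}(i) this has probability at most $Ne^{-\mu g_t/4}\le1/N$.

\smallskip
\emph{Infecting the rest when $\la N<32\log N$.} Let $u=\lceil4N/\gamma\rceil$. By \eqref{e:hitlow} and \eqref{e:spec}, $\Pr_x[T_v\le u]\ge\frac13$ for all $x,v$. Also $\lfloor t/u\rfloor\ge50(\log N)/(\la N)$. Condition on $\RR$, with $|\RR|>N/2$. The number of blue particles starting in $\RR$ is Poisson with mean at least $\la N/4$, so it is at least $\la N/8$ except with probability $e^{-c\la N}$. These particles are all woken. When there are that many, they all miss a given vertex with probability at most
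\[
(2/3)^{\lfloor t/u\rfloor\la N/8}\le(2/3)^{6\log N}\le N^{-2}.
\]
A union bound over the vertices gives $1/N$.

\smallskip
In both cases $\PP_\la[\Sus>t]\le2^{-j}+e^{-\sqrt w/48}+e^{-c\la N}+1/N\le Ce^{-c\sqrt w}$. \qed

\end{document}
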